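\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restA}{Theorem~\ref{th:criterion}}
\newtheorem*{restB}{Theorem~\ref{th:rate}}
\newtheorem*{restC}{Theorem~\ref{th:main}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathsf T}
\newcommand{\PP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}

\title[Eigenfunctions of totally positive kernels]
{Completeness of eigenfunctions of nonsymmetric totally positive kernels}
\author{Claude}
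\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine when the Hilbert--Schmidt completeness theorem remains true if the
symmetry of a kernel is replaced by total positivity. The eigenfunctions of all
Kellogg kernels in a Denjoy--Carleman class are complete if and only if the class
is quasi-analytic. For analytic kernels we also obtain a geometric rate of
approximation. In every non-quasi-analytic class we construct extended totally
positive kernels, injective and with dense range, whose eigenfunctions span a
subspace of infinite codimension. Such kernels approximate every continuous
totally nonnegative kernel in the mean square. The construction uses the
factorization of P\'olya frequency functions and of totally nonnegative matrices
into elementary factors.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Integral operators whose kernels have nonnegative minors describe small
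oscillations of strings and beams, as well as the transitions of one-dimensional
diffusions. Kellogg~\cite{Kellogg} showed that, for symmetric kernels, positivity
of minors produces the Sturm--Liouville picture: the eigenvalues are positive and
simple, and the $n$th eigenfunction changes sign $n$ times.
Gantmacher~\cite{Gantmacher} proved in 1936 that symmetry is not needed for this.

One part of the symmetric theory is absent from Gantmacher's theorem. By the
Hilbert--Schmidt theorem, the eigenfunctions of a continuous symmetric kernel span
the closure of its range. As far as we know, it has remained undecided whether
\emph{the eigenfunctions of a nonsymmetric Kellogg kernel have the same property}.
We answer this question in the negative and find the exact smoothness at which
the answer changes.

A real continuous kernel $K$ on $[0,1]^2$ is identified with the operator
$(Kf)(x)=\int_0^1K(x,y)f(y)\,dy$ on $C[0,1]$, and $K^\T(x,y)=K(y,x)$. For strictly
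increasing tuples $\mathbf x=(x_1,\dots,x_n)$ and $\mathbf y=(y_1,\dots,y_n)$ put
\[
 K[\mathbf x;\mathbf y]=\det\big(K(x_i,y_j)\big)_{i,j=1}^n .
\]
The kernel is \emph{totally nonnegative} if all these minors are nonnegative. It
is a \emph{Kellogg kernel} if, in addition, $K>0$ on $(0,1)^2$ and
$K[\mathbf x;\mathbf x]>0$ whenever $0<x_1<\dots<x_n<1$. Eigenfunctions will
always correspond to nonzero eigenvalues. We call them \emph{complete} if their
closed linear span in $C[0,1]$ equals the closure of the range of~$K$.

Let $M=(M_k)_{k\ge0}$ be a positive logarithmically convex sequence with $M_0=1$.
The \emph{Denjoy--Carleman class} $C\{M\}$ consists of those
$K\in C^\infty([0,1]^2)$ which satisfy
$|\partial_x^i\partial_y^jK|\le C^{i+j+1}M_{i+j}$ for all $i,j$ and some $C=C(K)$.
Our first result is the following criterion.

\begin{theorem}\label{th:criterion}
Every Kellogg kernel in $C\{M\}$ has complete eigenfunctions if and only if
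\begin{equation}\label{eq:QA}
 \sum_{k=1}^\infty\frac{M_{k-1}}{M_k}=\infty .
\end{equation}
\end{theorem}

\begin{remark}
Condition~\eqref{eq:QA} says that $C\{M\}$ is quasi-analytic. Thus completeness
holds for all real-analytic Kellogg kernels, and fails in each Gevrey class
$M_k=(k!)^s$ with $s>1$.
\end{remark}

\begin{remark}
Regularity up to the boundary is essential. Proposition~\ref{pr:open} gives an
explicit Kellogg kernel which is real-analytic in the open square and has
incomplete eigenfunctions.
\end{remark}

The second result makes completeness quantitative for analytic kernels. Let
$\varphi_0,\varphi_1,\dots$ be the eigenfunctions of $K$, listed in the order of
decreasing eigenvalues.

\begin{theorem}\label{th:rate}
Let $K$ be a Kellogg kernel. Suppose that each function $K(x,\cdot)$ extends
holomorphically to a fixed simply connected domain $\Omega$, where
$[0,1]\subset\Omega\ne\mathbb C$, and that $|K|\le C_0$ on $[0,1]\times\Omega$.
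Then there is $\rho<1$, depending only on $\Omega$, such that
\[
 \dist_{C[0,1]}\big(Kf,\spn\{\varphi_0,\dots,\varphi_{n-1}\}\big)
 \le C_0\,\rho^n\|f\|_{L^1}
\]
for all $f\in L^1(0,1)$ and $n\ge1$.
\end{theorem}

Both results supplement the classical theorem mentioned above, which we use in
the following form.

\begin{theorem}[{\cite{Kellogg,Gantmacher}, see also \cite{GK,Pinkus96}}]\label{th:KG}
The nonzero spectrum of a Kellogg kernel is an infinite sequence of algebraically
simple eigenvalues $\lambda_0>\lambda_1>\dots>0$. The corresponding real
eigenfunctions satisfy
\begin{equation}\label{eq:cheb}
 \det\big(\varphi_j(x_i)\big)_{i,j=0}^n\ne0
 \qquad\text{for }0<x_0<\dots<x_n<1,\quad n\ge0 .
\end{equation}
\end{theorem}

The same holds for $K^\T$, whose eigenfunctions we denote by $\psi_j$. One might
hope to restore completeness by demanding a stronger kind of positivity, such as
the following one.

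\begin{definition}[\cite{Karlin}]\label{def:ETP}
For a smooth kernel, extend the notation $K[\mathbf x;\mathbf y]$ to nondecreasing
tuples: if $x_i$ equals exactly $k$ of the preceding entries of $\mathbf x$, then
the $i$th row is differentiated $k$ times in $x$, and likewise for the columns.
The kernel is \emph{extended totally positive} if $K[\mathbf x;\mathbf y]>0$ for
all nondecreasing tuples in the closed interval $[0,1]$.
\end{definition}

Our main result shows that this does not help. It contains the necessity part of
Theorem~\ref{th:criterion}, and also shows that counterexamples occur near every
totally nonnegative kernel, including the symmetric ones.

\begin{theorem}\label{th:main}
Let $\sum_kM_{k-1}/M_k<\infty$, let $K_0$ be a continuous totally nonnegative
kernel on $[0,1]^2$, and let $\varepsilon>0$. There is $K\in C\{M\}$ with
$\|K-K_0\|_{L^2([0,1]^2)}<\varepsilon$ which has the following properties.
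\begin{enumerate}
\item $K$ is extended totally positive.
\item Neither $K$ nor $K^\T$ annihilates a nonzero finite signed measure on
$[0,1]$. In particular, both operators are injective and have dense range in
$C[0,1]$.
\item There are nonzero continuous functions $f_0,f_1,\dots$ with pairwise
disjoint supports such that
\[
 \int_0^1f_n(x)\varphi_j(x)\,dx=\int_0^1f_n(1-x)\psi_j(x)\,dx=0
 \qquad\text{for all }n,j\ge0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By (3), each of the systems $(\varphi_j)$ and $(\psi_j)$ spans a closed subspace
of infinite codimension, in $C[0,1]$ and in every $L^p(0,1)$. By (2), there are no
root vectors at zero which could be added to repair this.
\end{remark}

The spectral theory of totally positive kernels has been extended in several
directions; see Karlin~\cite{Karlin64}, the survey by Pinkus~\cite{Pinkus96}, and
Kushel and Zabreiko~\cite{KZ}. These extensions concern the existence and
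simplicity of eigenvalues and the oscillation of eigenfunctions. The general
completeness theorems for non-self-adjoint operators (see~\cite{Keldysh,GohKr})
require closeness to a self-adjoint operator, a sectorial numerical range, or
resolvent bounds. For ordinary differential operators with irregular separated
boundary conditions, completeness was proved by Shkalikov~\cite{Shkalikov}.

The closest earlier result known to us is due to Domanov~\cite{Domanov}. For the
operator $f\mapsto\int_0^{x^q}f$ with $0<q<1$, he showed that the eigenfunctions
are complete in $L^2(0,1)$, while those of the adjoint are not. The kernel of this
operator is totally nonnegative. However, it is discontinuous and has vanishing
principal minors of order two, so it is not a Kellogg kernel.

Our positive results are short. They rest on the sign-change argument by which
Liouville~\cite{Liouville} approached completeness in the Sturm--Liouville
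problem. That argument does not exclude functions with infinitely many zeros, and
quasi-analyticity supplies exactly this missing step. Most of the paper is devoted
to Theorem~\ref{th:main}, which is proved in Section~\ref{sec:construction}. There
we construct a function of mean zero whose iterates under $K^\T$ are supported in
rapidly shrinking intervals, although $K$ is positive everywhere.
Theorems~\ref{th:criterion} and~\ref{th:rate} are proved in
Section~\ref{sec:complete}.

\section{Preliminary facts}

This section prepares the two ingredients of our kernels: convolutions with
P\'olya frequency functions, and injective approximations of a given totally
nonnegative kernel. We write $\hat f(\xi)=\int f(x)e^{-ix\xi}\,dx$. Integrable
functions are identified with measures, and $\theta_\#\nu$ is the image of a
measure $\nu$ under a map~$\theta$. Total nonnegativity of a bounded Borel kernel
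is defined by the same pointwise inequalities as above. By the Cauchy--Binet
formula for integrals, it is preserved under composition of kernels.

\subsection{P\'olya frequency functions}
Let $\PP$ be the set of infinite products
\begin{equation}\label{eq:P}
 P(\xi)=\prod_{k=1}^\infty\Big(1+\frac{\xi^2}{\alpha_k^2}\Big),
 \qquad \alpha_k>0,\qquad \sum_{k=1}^\infty\frac1{\alpha_k}<\infty .
\end{equation}
It is closed under multiplication and under rescaling of $\xi$. Each $P\in\PP$ is
entire, and
\begin{equation}\label{eq:type}
 |P(\xi)|\le\prod_k\Big(1+\frac{|\xi|}{\alpha_k}\Big)^2=e^{o(|\xi|)}
 \qquad\text{as }|\xi|\to\infty .
\end{equation}
Define $g_P$ by $\hat g_P=1/P$. This is the infinite convolution of the densities
$\frac12\alpha_ke^{-\alpha_k|x|}$, so it is an even smooth probability density.

The next statement is the case of the Schoenberg--Whitney theorem in which the
reciprocal of the Laplace transform has infinitely many zeros of each sign.

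\begin{theorem}[{\cite[Theorem~1]{SW}}]\label{th:SW}
If $P\in\PP$, then $\det\big(g_P(x_i-u_j)\big)_{i,j=1}^n>0$ for all real
$x_1<\dots<x_n$ and $u_1<\dots<u_n$.
\end{theorem}

\begin{lemma}\label{lem:g}
Let $P$ be given by~\eqref{eq:P}, and put $g=g_P$ and $G(x,u)=g(x-u)$.
\begin{enumerate}
\item[(a)] $|g^{(k)}|\le C\alpha_1\cdots\alpha_k$ on $\R$, where $C$ does not
depend on $k\ge0$.
\item[(b)] If $\nu$ is a finite signed measure on $[0,1]$ and $g*\nu=0$ on
$[0,1]$, then $\nu=0$.
\item[(c)] With the convention of Definition~\ref{def:ETP},
$G[\mathbf x;\mathbf u]>0$ whenever $x_1\le\dots\le x_n$ and $u_1<\dots<u_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $\xi$ we have $|\xi|^k\le\alpha_1\cdots\alpha_kP(\xi)^{1/2}$. Fourier
inversion gives (a) with $C=\frac1{2\pi}\int P^{-1/2}$. Assertion (b) follows from
the identity
\[
 \int(g*\nu)\,d\nu=\frac1{2\pi}\int_\R\frac{|\hat\nu(\xi)|^2}{P(\xi)}\,d\xi .
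\]

The determinant in (c) is a positive multiple of a limit of ordinary minors
divided by $\prod_{i<j}(x_j-x_i)$. Hence it is nonnegative. If it vanishes, some
combination $h=\sum_jc_jg(\cdot-u_j)$ with $(c_j)\ne0$ has $n$ zeros counted with
multiplicity. That is, $h$ vanishes at points $z_1<\dots<z_r$ to orders at least
$m_1,\dots,m_r$, where $\sum m_i=n$.

Let $D=d/dx$ and $\alpha>0$. Since $h$ is bounded, $e^{\alpha x}h(x)\to0$ as
$x\to-\infty$. By Rolle's theorem, $(1+D/\alpha)h$ has a zero in each of the
intervals $(-\infty,z_1)$, $(z_1,z_2),\dots,(z_{r-1},z_r)$. It also vanishes at
$z_i$ to order at least $m_i-1$. So we again have a list of $n$ zeros, and the
largest multiplicity in the list has decreased unless it was already~$1$. The same
holds for $1-D/\alpha$, with $+\infty$ in place of $-\infty$. All derivatives of
$h$ are bounded, so these steps can be repeated. Therefore
\[
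 \prod_{k=1}^n\Big(1-\frac{D^2}{\alpha_k^2}\Big)h=\sum_jc_j\,g_{\tilde P}(\cdot-u_j),
 \qquad \tilde P(\xi)=\prod_{k>n}\Big(1+\frac{\xi^2}{\alpha_k^2}\Big),
\]
has $n$ distinct zeros. This contradicts Theorem~\ref{th:SW} for $\tilde P$.
\end{proof}

Let $\Gamma$ be the contour running from infinity to $0$ along the ray
$\arg\xi=3\pi/4$, and then to infinity along the ray $\arg\xi=\pi/4$. Since
$\xi^2$ is purely imaginary on $\Gamma$, we have $|P|\ge1$ there for every
$P\in\PP$. The next lemma uses the classical construction of test functions by
infinite convolution; see~\cite{Ingham} and~\cite[\S1.3]{Hormander}. It depends on
the convergence of the series in~\eqref{eq:P}.

\begin{lemma}\label{lem:bump}
Let $Q\in\PP$ and $d>0$. There is an even entire function $S$, real on $\R$, with
$|S|\ge1$ on $\Gamma$ and with the following property. For every subproduct $R$ of
$Q$ (empty, finite or infinite), there is a real function $\beta_R\in C^\infty(\R)$
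supported in $[-d,d]$ such that $\hat\beta_R=RS$ on $\mathbb C$.
\end{lemma}

\begin{proof}
Write $Q$ in the form~\eqref{eq:P} and put $d_k=\sqrt3/\alpha_k$. Choose $k_0$ with
$4\sum_{k\ge k_0}d_k\le d$, and set
\[
 S(\xi)=\prod_{k\ge k_0}\Big(\frac{\sin d_k\xi}{d_k\xi}\Big)^4 .
\]
This is the Fourier transform of an infinite convolution of uniform distributions,
which is supported in $[-d,d]$. Euler's product for the sine shows that $|S|\ge1$
on $\Gamma$.

For real $z$ we have $(\sin z/z)^2\le(1+z^2/3)^{-1}$. Indeed, on $(-\pi,\pi)$ the
function $\sin^{-2}z-z^{-2}=\sum_{k\ne0}(z-k\pi)^{-2}$ is even and convex, with
value $1/3$ at the origin. For $|z|\ge\pi$ it suffices to note that
$z^{-2}+1/3<1$. Consequently
\[
 0\le S(\xi)\le\prod_{k\ge k_0}\Big(1+\frac{\xi^2}{\alpha_k^2}\Big)^{-2},
 \qquad\xi\in\R,
\]
and $QS$ decreases on $\R$ faster than any power of $\xi$.

As $1\le R\le Q$ on $\R$, the inverse Fourier transform $\beta_R$ of $RS$ is
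smooth. It is real because $RS$ is real and even. If $R$ is a finite product, then
$\beta_R$ is a linear combination of derivatives of $\beta_1$, so it is supported
in $[-d,d]$. For infinite $R$, dominated convergence shows that $\beta_R$ is a
uniform limit of such functions. Thus $\hat\beta_R$ is entire in all cases, and it
equals $RS$ on $\mathbb C$.
\end{proof}

\subsection{Approximation through bidiagonal factors}
We use the density and factorization theorems for totally positive matrices in
the following combined form.

\begin{theorem}[{\cite{Whitney,Loewner}, see also \cite{Pinkus10}}]\label{th:WL}
Every square totally nonnegative matrix is a limit of finite products of upper
and lower bidiagonal matrices with nonnegative entries.
\end{theorem}

\begin{lemma}\label{lem:W}
Let $I$ be a compact interval. Every continuous totally nonnegative kernel on
$I^2$ is a uniform limit of bounded Borel totally nonnegative kernels $W$ such that
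$W$ and $W^\T$ are injective on $L^2(I)$.
\end{lemma}

\begin{proof}
We may take $I=[0,1]$. Call a kernel admissible if it has the properties required
of $W$. Compositions and transposes of admissible kernels are admissible.

Partition $I$ into consecutive intervals $I_1,\dots,I_N$ of equal length. For an
$N\times N$ matrix $A$, let $\langle A\rangle$ be the kernel equal to $NA_{ij}$ on
$I_i\times I_j$. Then $\langle A\rangle\langle A'\rangle=\langle AA'\rangle$.
Sampling the given kernel, we approximate it uniformly by $\langle A\rangle$ with
$A$ totally nonnegative. By Theorem~\ref{th:WL}, it is enough to approximate
$\langle A\rangle$ when $A$ is bidiagonal. After a transposition and a small
perturbation, we may assume that $A_{ij}>0$ exactly when $j\in\{i,i+1\}$.

Choose an increasing homeomorphism $\chi$ of $I$, with finitely many linear
pieces, such that $s<\chi(s)<s+1/N$ on $(0,1)$. The set $I_i\cap\chi^{-1}(I_j)$ has
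positive length exactly when $j\in\{i,i+1\}$. So there is a positive step function
$w$ with
\[
 N\int_{I_i\cap\chi^{-1}(I_j)}w(s)\,ds=A_{ij}\qquad\text{for all }i,j .
\]
For $\kappa>0$ let $E_\kappa(x,y)=Ne^{\kappa xy}$ if $x$ and $y$ lie in the same
interval $I_i$, and $E_\kappa(x,y)=0$ otherwise. This symmetric kernel is block
diagonal with totally nonnegative blocks, so it is totally nonnegative. It is
injective, because a function in its null space has vanishing moments on each
$I_i$. The operator $f\mapsto w\cdot(f\circ\chi)$ is invertible on $L^2(I)$. Hence
the kernel
\[
 \int_0^1E_\kappa(x,s)\,w(s)\,E_\kappa(\chi(s),y)\,ds
\]
is admissible. As $\kappa\to0$, it converges uniformly to $\langle A\rangle$.
\end{proof}

\section{Totally positive kernels with incomplete eigenfunctions}
\label{sec:construction}

The proof of Theorem~\ref{th:main} needs two lemmas. The first concerns a chain of
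convolutions. It provides a source which is supported away from the origin, stays
so for $m$ steps, and afterwards has the same tails as a unit mass placed at the
origin after the $m$th step. This is a variant of the parametrix construction for
differential operators of infinite order (cf.~\cite{Komatsu}).

\begin{lemma}\label{lem:ring}
Let $P_1,\dots,P_N\in\PP$ and $g_j=g_{P_j}$. Let $0\le m<N$ and $0<a<b$. There are
real bounded smooth functions $r_0,\dots,r_N$ on $\R$ which vanish on $[-a,a]$,
satisfy $r_j=g_j*r_{j-1}$ for $1\le j\le N$, and for $|t|\ge b$ are given by
\begin{equation}\label{eq:tails}
 r_j(t)=\begin{cases}
 0,& j\le m,\\
 (g_{m+1}*\dots*g_j)(t),& j>m .
 \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Put $R_j=P_{j+1}\cdots P_N$, so that $R_N=1$. Apply Lemma~\ref{lem:bump} with
$Q=R_0$ and $d=(b-a)/2$. Define
\[
 v(t)=\frac1{2\pi}\int_\Gamma\frac{e^{i|t|\xi}}{R_m(\xi)S(\xi)}\,d\xi
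 \qquad\text{for }|t|\ge\frac{a+b}2,
\]
and $v(t)=0$ for all other $t$. On $\Gamma$ the denominator has modulus at least
$1$, and the numerator has modulus $e^{-|t||\xi|/\sqrt2}$. So $v$ is bounded. It is
real by the symmetry $\xi\mapsto-\bar\xi$.

Set $r_j=\beta_{R_j}*v$. These functions are real, even, bounded and smooth, and
they vanish on $[-a,a]$. Comparing Fourier transforms gives
$g_j*\beta_{R_{j-1}}=\beta_{R_j}$, and hence $g_j*r_{j-1}=r_j$.

Let $t\ge b$. Then $t-s\ge(a+b)/2$ for all $s$ in the support of $\beta_{R_j}$. By
Fubini's theorem,
\[
 r_j(t)=\frac1{2\pi}\int_\Gamma
 \frac{e^{it\xi}\hat\beta_{R_j}(\xi)}{R_m(\xi)S(\xi)}\,d\xi
 =\frac1{2\pi}\int_\Gamma e^{it\xi}\,\frac{R_j(\xi)}{R_m(\xi)}\,d\xi .
\]
If $j\le m$, the quotient $R_j/R_m=P_{j+1}\cdots P_m$ is entire. In view
of~\eqref{eq:type}, the contour can be closed in the sector
$\pi/4\le\arg\xi\le3\pi/4$, and the integral is zero.

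If $j>m$, the quotient is $1/(P_{m+1}\cdots P_j)$. In the two closed sectors
between $\Gamma$ and $\R$ we have $\Re\xi^2\ge0$, so that
$|1+\xi^2/\alpha^2|\ge\max(1,|\xi|^2/\alpha^2)$ for every $\alpha>0$. The quotient
is therefore holomorphic and $O(|\xi|^{-2})$ there. Deforming $\Gamma$ into $\R$,
we obtain~\eqref{eq:tails}.
\end{proof}

The second lemma alternates convolutions with a change of variable. At each step,
the change of variable compresses everything constructed so far into a very short
interval. The tails produced by the next convolutions are then cancelled by a small
correction of the initial function, which Lemma~\ref{lem:ring} supplies.

\begin{lemma}\label{lem:orbit}
Let $P\in\PP$, $g=g_P$ and $\eta>0$. There exist an increasing homeomorphism
$\theta$ of $[0,\eta]$, pairwise disjoint closed intervals $J_n\subset(0,\eta)$
with $|J_n|^{1/n}\to0$, and real continuous functions $f_n,u_n$ supported in $J_n$,
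$n\ge0$, such that $f_0\ne0$, $\int f_0=0$ and
\begin{equation}\label{eq:orbit}
 u_n=g*f_n,\qquad f_{n+1}=g*\theta_\#u_n\qquad\text{on }\R .
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell_n=c\,2^{-n^2}$ for $n\ge0$, where $c$ is chosen so that
$2\sum\ell_n=\eta/2$. Let $\gamma_n(t)=\ell_ng(\ell_nt)$. This is the density
associated with $P(\xi/\ell_n)\in\PP$. We first work in rescaled coordinates.

\emph{Step 1: notation.} Fix numbers $0<s_1<t_1<s_2<t_2<\dots<1/2$. Given
$\delta_n\in(0,1)$, $n\ge1$, let $\vartheta_n$ be the odd increasing homeomorphism
of $\R$ which is linear on $[s_n,t_n]$ and satisfies
\[
 \vartheta_n(t)=\delta_nt\quad\text{for }|t|\le s_n,\qquad
 \vartheta_n(t)=t\quad\text{for }|t|\ge t_n .
\]
For $h\in L^1(\R)$ define
\[
 F_0h=h,\qquad U_nh=\gamma_n*F_nh,\qquad
 F_{n+1}h=\gamma_{n+1}*(\vartheta_{n+1})_\#U_nh .
\]
The maps $F_n$ and $U_n$ are linear contractions of $L^1(\R)$ which preserve the
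integral. They depend only on $\delta_1,\dots,\delta_n$.

We shall choose the numbers $\delta_n$ and real smooth functions $h_n$ of integral
zero so that the following conditions hold.
\begin{enumerate}
\item[(i)] $h_0\ne0$. For $n\ge1$, we have $|h_n|\le2^{-n}$, and $h_n$ is supported
in the set $Z_n=\{t:t_n\le|t|\le s_{n+1}\}$.
\item[(ii)] If $H_n=h_0+\dots+h_n$, then $F_jH_n$ and $U_jH_n$ are supported in
$[-s_{n+1},s_{n+1}]$ for all $j\le n$.
\end{enumerate}
To start, apply Lemma~\ref{lem:bump} with $Q(\xi)=P(\xi/\ell_0)$ and $d=s_1$, and
let $h_0$ be the derivative $\beta_Q'$. Then $U_0h_0=\beta_1'$, so both conditions
hold for $n=0$.

\emph{Step 2: induction.} Let $n\ge1$, and suppose that $h_0,\dots,h_{n-1}$ and
$\delta_1,\dots,\delta_{n-1}$ have been chosen. Fix $a$ and $b$ with
$t_n<a<b<s_{n+1}$. Apply Lemma~\ref{lem:ring} to the list of $N=2n+1$ densities
\[
 \gamma_0,\ \gamma_1,\gamma_1,\ \gamma_2,\gamma_2,\ \dots,\ \gamma_n,\gamma_n,
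 \qquad\text{with }m=2n-1 .
\]
The resulting functions $r_j$ do not depend on $\delta_n$. Neither does
$V=U_{n-1}H_{n-1}$, which has integral zero and is supported in $[-s_n,s_n]$.
Choose $\delta_n>0$ so small that
\begin{equation}\label{eq:delta}
 \delta_n<\min(a-t_n,\;s_{n+1}-b),\qquad
 \delta_n\|r_0'\|_{\infty}\|V\|_{L^1}\le2^{-n},
\end{equation}
and put
\[
 \nu=(\vartheta_n)_\#V,\qquad h_n=-r_0*\nu .
\]
The measure $\nu$ is supported in $[-\delta_n,\delta_n]$. Its total mass is zero
and its total variation is $\|V\|_{L^1}$. Hence $\int h_n=0$ and
\[
 |h_n(t)|=\Big|\int\big(r_0(t-s)-r_0(t)\big)\,d\nu(s)\Big|\le2^{-n}.
\]
For $j\le2n-1$, the function $r_j$ is supported in $\{a\le|t|\le b\}$. So $r_j*\nu$
is supported in $Z_n$ by~\eqref{eq:delta}. In particular, (i) holds.

All the maps $\vartheta_1,\dots,\vartheta_n$ are the identity on $Z_n$. It follows
successively that
\begin{equation}\label{eq:correction}
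 F_jh_n=-r_{2j}*\nu,\qquad U_jh_n=-r_{2j+1}*\nu,\qquad j=0,\dots,n .
\end{equation}
For $j<n$ these functions are supported in $Z_n$, and (ii) follows from the
induction hypothesis. For $j=n$ we have $F_nH_{n-1}=\gamma_n*\nu$, so
that~\eqref{eq:correction} gives
\[
 F_nH_n=(\gamma_n-r_{2n})*\nu,\qquad
 U_nH_n=(\gamma_n*\gamma_n-r_{2n+1})*\nu .
\]
By~\eqref{eq:tails}, both differences vanish for $|t|\ge b$. Since
$b+\delta_n<s_{n+1}$, condition (ii) holds for $j=n$ as well.

\emph{Step 3: the limit.} By (i), the functions $H_n$ converge uniformly and in
$L^1$ to a continuous function $H$ of integral zero. It coincides with $h_0$ on
$[-s_1,s_1]$, so $H\ne0$. Since $F_j$ and $U_j$ are continuous on $L^1$,
condition~(ii) shows that all the functions $F_jH$ and $U_jH$ are supported in
$[-\frac12,\frac12]$.

Tile $(0,\eta/2]$ from right to left by the intervals $[c_n-\ell_n,c_n+\ell_n]$,
$n\ge0$. Put $\theta(0)=0$ and
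\[
 \theta(c_{n-1}+\ell_{n-1}t)=c_n+\ell_n\vartheta_n(t),\qquad |t|\le1,\quad n\ge1 .
\]
As $\vartheta_n(\pm1)=\pm1$, this function is continuous and strictly increasing on
$[0,\eta/2]$. Extend it linearly to $[\eta/2,\eta]$ with $\theta(\eta)=\eta$.
Finally, set $J_n=[c_n-\ell_n/2,c_n+\ell_n/2]$ and
\[
 f_n(c_n+\ell_nt)=\ell_n^{-1}(F_nH)(t),\qquad
 u_n(c_n+\ell_nt)=\ell_n^{-1}(U_nH)(t).
\]
The substitution $x=c_n+\ell_nt$ turns convolution with $\gamma_n$ into convolution
with~$g$. So the definitions of $F_n$ and $U_n$ become~\eqref{eq:orbit}.
\end{proof}

\begin{restC}
Let $\sum_kM_{k-1}/M_k<\infty$, let $K_0$ be a continuous totally nonnegative
kernel on $[0,1]^2$, and let $\varepsilon>0$. There is $K\in C\{M\}$ with
$\|K-K_0\|_{L^2([0,1]^2)}<\varepsilon$ which has the following properties.
\begin{enumerate}
\item $K$ is extended totally positive.
\item Neither $K$ nor $K^\T$ annihilates a nonzero finite signed measure on
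$[0,1]$. In particular, both operators are injective and have dense range in
$C[0,1]$.
\item There are nonzero continuous functions $f_0,f_1,\dots$ with pairwise
disjoint supports such that
\[
 \int_0^1f_n(x)\varphi_j(x)\,dx=\int_0^1f_n(1-x)\psi_j(x)\,dx=0
 \qquad\text{for all }n,j\ge0 .
\]
\end{enumerate}
\end{restC}

\begin{proof}
\emph{The kernel.} Choose $\eta\in(0,\frac12)$ so small that the $L^2$ norm of
$K_0$ outside $I^2$, where $I=[\eta,1-\eta]$, is less than $\varepsilon/4$. Take a
kernel $W$ on $I^2$ as in Lemma~\ref{lem:W} with
$\|W-K_0\|_{L^2(I^2)}<\varepsilon/4$, and extend it by zero.

For $L>0$ let $P$ be the product~\eqref{eq:P} with $\alpha_k=LM_k/M_{k-1}$. It
belongs to $\PP$ by the assumption on $M$. As $L\to\infty$, the densities $g=g_P$
form an approximate identity. Fix $L$ so large that
\[
 K_1(x,y)=\iint_{I^2}g(x-u)\,W(u,v)\,g(y-v)\,du\,dv
\]
is within $\varepsilon/4$ of $W$ in $L^2$. Take $\theta$, $J_n$, $f_n$ and $u_n$
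from Lemma~\ref{lem:orbit} for these $g$ and $\eta$, and define
\begin{equation}\label{eq:K}
\begin{gathered}
 K_2(x,y)=\int_0^\eta g(x-s)\,g(y-\theta(s))\,ds,\\
 K(x,y)=\tau K_2(x,y)+K_1(x,y)+\tau K_2(1-y,1-x).
\end{gathered}
\end{equation}
Fix $\tau>0$ so small that $\|K-K_0\|_{L^2}<\varepsilon$.

Since $g$ is even, we can write
\begin{equation}\label{eq:sigma}
 K(x,y)=\int g(x-u)\,g(y-v)\,d\sigma(u,v),
\end{equation}
where $\sigma$ is a finite positive measure consisting of three parts. The middle
part is $W\,du\,dv$ on $I^2$. The other two are the images of $\tau\,ds$ on
$[0,\eta]$ under the maps $s\mapsto(s,\theta(s))$ and $s\mapsto(1-\theta(s),1-s)$.
They are carried by strictly increasing curves in $[0,\eta]^2$ and
$[1-\eta,1]^2$, respectively.

Logarithmic convexity gives $M_iM_j\le M_{i+j}$. Hence Lemma~\ref{lem:g}(a)
and~\eqref{eq:sigma} yield
\[
 |\partial_x^i\partial_y^jK|\le C^2\|\sigma\|\,L^{i+j}M_{i+j},
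\]
so $K\in C\{M\}$.

The kernel $K(1-y,1-x)$ also has the form~\eqref{eq:K}, with $W(1-v,1-u)$ in place
of $W(u,v)$. Its eigenfunctions are $\psi_j(1-x)$. It is therefore enough to prove
(2) for $K^\T$ and (3) for the functions $\varphi_j$.

\emph{Property }(1). Let $\mathbf x$ and $\mathbf y$ be nondecreasing $n$-tuples.
The Cauchy--Binet formula applied to~\eqref{eq:sigma} gives
\[
 K[\mathbf x;\mathbf y]=\frac1{n!}\int
 G[\mathbf x;\mathbf u]\,G[\mathbf y;\mathbf v]\,
 d\sigma(u_1,v_1)\cdots d\sigma(u_n,v_n),
\]
where the determinants are antisymmetric in the entries of $\mathbf u$ and of
$\mathbf v$. Split the integral according to the numbers $p$, $q$ and $r$ of points
$(u_j,v_j)$ in the left, middle and right squares. On the two curves, ordering the
first coordinates also orders the second ones. In the middle square we order the
two coordinates separately, which produces a minor of $W$. Thus
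\[
 K[\mathbf x;\mathbf y]=\sum_{p+q+r=n}\tau^{p+r}\int
 G[\mathbf x;\mathbf u]\,W[\mathbf u';\mathbf v']\,G[\mathbf y;\mathbf v].
\]
Here $\mathbf u$ and $\mathbf v$ are strictly increasing. The first $p$ and the
last $r$ points run over the two curves, each with the measure $ds$. The middle
$q$-tuples $\mathbf u'$ and $\mathbf v'$ run independently over increasing tuples
in $I$, and the empty minor equals~$1$. By Lemma~\ref{lem:g}(c), all terms are
nonnegative and the term with $p=n$ is positive.

\emph{Property }(2). Suppose that $\int K(x,y)\,d\mu(x)=0$ for all $y\in[0,1]$, and
put $h=g*\mu$. By~\eqref{eq:sigma}, we have $g*\nu=0$ on $[0,1]$, where
\[
 \nu=\tau\,\theta_\#\big(h|_{[0,\eta]}\big)+W^\T(h|_I)
 +\tau\,h\big(1-\theta(1-v)\big)\mathbf 1_{[1-\eta,1]}(v)\,dv .
\]
Lemma~\ref{lem:g}(b) gives $\nu=0$. The three summands have no atoms and are
carried by $[0,\eta]$, $I$ and $[1-\eta,1]$, so each of them is zero. Since
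$\theta$ is a homeomorphism of $[0,\eta]$ and $W^\T$ is injective, $h$ vanishes on
all three intervals. A second application of Lemma~\ref{lem:g}(b) gives $\mu=0$.
By the Hahn--Banach theorem, $K$ has dense range.

\emph{Property }(3). The function $g*f_n=u_n$ is supported in $(0,\eta)$. Hence only
the left part of $\sigma$ contributes to $K^\T f_n$, and~\eqref{eq:orbit} gives
\begin{equation}\label{eq:shift}
 K^\T f_n=\tau\,g*\theta_\#u_n=\tau f_{n+1}.
\end{equation}
Since $f_0\ne0$ and $K^\T$ is injective, all $f_n$ are nonzero.
From~\eqref{eq:orbit} we also obtain $\int f_n=0$ and
$\|f_n\|_{L^1}\le\|f_0\|_{L^1}$. The eigenfunction
$\varphi_j=\lambda_j^{-1}K\varphi_j$ is smooth, so~\eqref{eq:shift} implies
\[
 \Big|\int_0^1f_n\varphi_j\Big|
 =\Big(\frac\tau{\lambda_j}\Big)^k\Big|\int_{J_{n+k}}f_{n+k}\,\varphi_j\Big|
 \le\Big(\frac\tau{\lambda_j}\Big)^k|J_{n+k}|\,\|\varphi_j'\|_\infty\|f_0\|_{L^1}
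\]
for every $k\ge0$. The right-hand side tends to zero as $k\to\infty$, because
$|J_k|^{1/k}\to0$.
\end{proof}

\section{Completeness and quasi-analyticity}\label{sec:complete}

We begin with the classical sign-change argument (see~\cite{Liouville,GK}), in the
form needed here.

\begin{lemma}\label{lem:zeros}
Let $K$ be a Kellogg kernel, and let $\mu$ be a finite signed measure on $[0,1]$
which annihilates $\varphi_0,\dots,\varphi_{n-1}$. Then the function
\begin{equation}\label{eq:h}
 h(y)=\int_0^1K(x,y)\,d\mu(x)
\end{equation}
has at least $n$ distinct zeros in $(0,1)$.
\end{lemma}

\begin{proof}
We have $\int h\varphi_j\,dy=\lambda_j\int\varphi_j\,d\mu=0$ for $j<n$. Suppose
that $h$ has fewer than $n$ zeros in $(0,1)$. Let $y_1<\dots<y_m$, where
$0\le m<n$, be those at which it changes sign. Put
\[
 \Phi(y_0)=\det\big(\varphi_j(y_i)\big)_{i,j=0}^m .
\]
The determinant in~\eqref{eq:cheb} has constant sign, since the set of increasing
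tuples is connected. Hence $\Phi$ vanishes in $(0,1)$ only at $y_1,\dots,y_m$, and
changes sign at each of these points. So $h\Phi$ is nonzero and of one sign outside
a finite set. On the other hand, $\Phi$ is a linear combination of
$\varphi_0,\dots,\varphi_m$, so $\int h\Phi=0$. This is a contradiction.
\end{proof}

\begin{restB}
Let $K$ be a Kellogg kernel. Suppose that each function $K(x,\cdot)$ extends
holomorphically to a fixed simply connected domain $\Omega$, where
$[0,1]\subset\Omega\ne\mathbb C$, and that $|K|\le C_0$ on $[0,1]\times\Omega$.
Then there is $\rho<1$, depending only on $\Omega$, such that
\[
 \dist_{C[0,1]}\big(Kf,\spn\{\varphi_0,\dots,\varphi_{n-1}\}\big)
 \le C_0\,\rho^n\|f\|_{L^1}
\]
for all $f\in L^1(0,1)$ and $n\ge1$.
\end{restB}

\begin{proof}
Let $\omega$ map $\Omega$ conformally onto the unit disk, and put
\[
 \rho=\max_{s,t\in[0,1]}
 \left|\frac{\omega(s)-\omega(t)}{1-\overline{\omega(t)}\,\omega(s)}\right|<1 .
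\]
Let $\mu$ be a signed measure with $\|\mu\|\le1$ which annihilates
$\varphi_0,\dots,\varphi_{n-1}$. By Vitali's theorem, the extended kernel is
continuous on $[0,1]\times\Omega$. So the function~\eqref{eq:h} is holomorphic in
$\Omega$ and bounded by $C_0$. By Lemma~\ref{lem:zeros}, it has $n$ zeros in
$(0,1)$. Dividing $h\circ\omega^{-1}$ by the corresponding Blaschke product and
using the maximum principle, we obtain $|h|\le C_0\rho^n$ on $[0,1]$. Therefore
\[
 \Big|\int_0^1Kf\,d\mu\Big|=\Big|\int_0^1f(y)h(y)\,dy\Big|
 \le C_0\,\rho^n\|f\|_{L^1}.
\]
By the Hahn--Banach theorem, the supremum of the left-hand side over all such $\mu$
is the distance to be estimated.
\end{proof}

The next example shows that analyticity inside the square is not enough. It uses a
device familiar from transfer operators in wavelet theory: a dilation combined with
a band-limited weight preserves a space of band-limited functions.

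\begin{proposition}\label{pr:open}
There is a Kellogg kernel which is real-analytic in $(0,1)^2$ and has dense range
in $L^2(0,1)$, while its eigenfunctions span a closed subspace of infinite
codimension in $L^2(0,1)$.
\end{proposition}

\begin{proof}
Put $\gamma(x)=e^{-x^2}$. Let $w=|\phi|^2*\gamma$, where $\hat\phi$ is a nonzero
smooth function supported in $[-\frac12,\frac12]$. Then $w$ is a positive
real-analytic Schwartz function, and $\hat w$ is supported in $[-1,1]$. Consider
\[
 \Lambda(x,y)=e^{-(x-2y)^2}w(y)=e^{-x^2}\,e^{4xy}\,e^{-4y^2}w(y),\qquad x,y\in\R .
\]
This is a Schwartz function on $\R^2$, and all its minors are positive because
those of $e^{4xy}$ are. The operator
$(\Lambda^\T h)(y)=w(y)\,(\gamma*h)(2y)$ is injective on $L^2(\R)$, so $\Lambda$
has dense range.

If $\hat h$ vanishes on $(-N,N)$, where $N\ge2$, then the Fourier transform of
$\Lambda^\T h$ vanishes on $(-2N+1,2N-1)$. Moreover,
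$\|\Lambda^\T h\|_{L^2}\le Ce^{-N^2/4}\|h\|_{L^2}$ with $C$ independent of $N$ and
$h$. Iterating, we find that $\|(\Lambda^\T)^nh\|_{L^2}^{1/n}\to0$ whenever
$\hat h=0$ on $(-2,2)$. If $\Lambda\varphi=\lambda\varphi$ with $\lambda\ne0$, then
for every such $h$
\[
 \int h\varphi=\lambda^{-n}\int\big((\Lambda^\T)^nh\big)\varphi\longrightarrow0 .
\]
So an infinite-dimensional subspace annihilates all eigenfunctions of $\Lambda$.

Now put $X(s)=-\cot\pi s$ and $K(s,t)=\sqrt{X'(s)X'(t)}\,\Lambda(X(s),X(t))$. This
kernel is real-analytic and has positive minors in $(0,1)^2$. It extends
continuously by zero to the boundary, so it is a Kellogg kernel. As an operator on
$L^2(0,1)$, it is unitarily equivalent to $\Lambda$.
\end{proof}

It remains to prove the criterion. We use the Denjoy--Carleman theorem
(see~\cite[\S1.3]{Hormander}) in the following form: if~\eqref{eq:QA} holds,
$h\in C^\infty[0,1]$ satisfies $|h^{(k)}|\le C^{k+1}M_k$ for all $k$, and $h$
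vanishes with all its derivatives at a point of $[0,1]$, then $h=0$.

\begin{restA}
Every Kellogg kernel in $C\{M\}$ has complete eigenfunctions if and only if
$\sum_{k=1}^\infty M_{k-1}/M_k=\infty$.
\end{restA}

\begin{proof}
Suppose that the series diverges, and let $K\in C\{M\}$ be a Kellogg kernel. Let
$\mu$ be a finite signed measure which annihilates all its eigenfunctions. The
function~\eqref{eq:h} satisfies $|h^{(k)}|\le\|\mu\|\,C^{k+1}M_k$, and by
Lemma~\ref{lem:zeros} it has infinitely many zeros. They accumulate at a point of
$[0,1]$, where all derivatives of $h$ vanish by Rolle's theorem. The
Denjoy--Carleman theorem gives $h=0$. Thus $\mu$ annihilates the range of $K$, and
completeness follows from the Hahn--Banach theorem.

Suppose that the series converges, and apply Theorem~\ref{th:main} with any $K_0$
and $\varepsilon$. The resulting kernel lies in $C\{M\}$, and it is a Kellogg
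kernel by~(1). Its range is dense in $C[0,1]$ by~(2), while the span of its
eigenfunctions is not dense by~(3).
\end{proof}

\end{document}
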